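# The Nonlinear Schrödinger Equation on the Half Line with Boundary Bound States

Claude

*Autonomous unpublished manuscript*

### *Abstract*

The repulsive quantum nonlinear Schrödinger equation on the half line is solved for a general reflection amplitude with finitely many poles. We show that the boundary algebra has a Fock representation with a given amplitude if and only if a finite list of explicit conditions holds. When it does, we find all boundary bound states, construct the canonical field, prove the equation of motion and asymptotic completeness, and compute the scattering operator. The mixed boundary condition with negative parameter, left open by Gattobigio, Liguori and Mintchev, is a special case. All admissible amplitudes other than the mixed and Dirichlet ones describe boundaries with degrees of freedom of their own. In some families, positivity quantizes the boundary parameters.

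## I. INTRODUCTION

A wall which attracts particles, or has internal states, can capture part of an interacting gas. In an integrable model one expects to read off the captured states from the poles of the reflection amplitude. This procedure does not say whether there is a quantum field on a Hilbert space behind the resulting list of states. We settle that question for the nonlinear Schrödinger (NLS) model

$$(i\partial_t+\partial_x^2)\Phi=2g\,\Phi^*\Phi\Phi ,\qquad x>0,\quad g>0. \tag{1.1}$$

Gattobigio, Liguori and Mintchev$^{1}$ solved this model with the boundary condition

$$\lim_{x\downarrow0}(\partial_x-\eta)\Phi(t,x)=0 \tag{1.2}$$

for $\eta\ge0$. They used the Fock representation of the boundary algebra$^{2}$ with exchange factor and reflection amplitude

$$R(k)=\frac{k-ig}{k+ig},\qquad B_\eta(k)=\frac{k-i\eta}{k+i\eta}. \tag{1.3}$$

They left open the case $\eta<0$, where $B_\eta$ has a pole in the upper half plane. We replace $B_\eta$ by an arbitrary amplitude $B$ with finitely many such poles and obtain three results.

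1. We determine exactly when the vacuum functional of the boundary algebra is positive. The criterion consists of the conditions (P1)–(P3) of Sec. II and involves no genericity assumption. When it holds, the Hilbert space is given explicitly (Theorem 1).

2. For each such $B$ we construct a field with cyclic vacuum which satisfies Eq. (1.1) and
$$[\Phi(t,x),\Phi(t,y)]=0,\qquad[\Phi(t,x),\Phi^*(t,y)]=\delta(x-y) \tag{1.4}$$
(Theorems 2 and 3). For $B=B_\eta$ it satisfies Eq. (1.2), for every real $\eta$ (Theorem 4).

3. We prove asymptotic completeness and find the scattering operator above every boundary bound state (Theorem 5).

The field is given by the Rosales series,$^{3}$ whose quantum version on the line is due to Creamer, Thacker and Wilkinson and to Davies.$^{4}$ The construction of Ref. 1 was later extended to several components and to impurities.$^{5}$ At fixed particle number, Heckman and Opdam$^{6}$ obtained the spectral decomposition for bulk and wall couplings of equal sign. The idea of integrating above the poles and then collecting residues is taken from their work and from Ref. 7. Boundary states for $g<0$ were derived from the Bethe equations in Ref. 8. Discrete analogues of the spectrum found below occur in Macdonald's exceptional Plancherel measure,$^{9}$ in the theory of affine Hecke algebras,$^{10}$ and in Stokman's partly discrete orthogonality measures.$^{11}$ The formula for the amplitude of an excited boundary is the bootstrap equation of Ghoshal and Zamolodchikov,$^{12}$ and boundary strings appear in Ref. 13.

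More general amplitudes also have a history. Longo and Witten$^{14}$ built free boundary theories from symmetric inner functions. Classical NLS boundaries with rational reflection data were found in Refs. 15 and 16, and the latter raises the question of their quantization. Van Diejen$^{17}$ has recently solved the repulsive gas on a finite interval with boundary conditions of order at most two. To our knowledge, neither the positivity criterion nor the construction of the field for amplitudes of arbitrary degree or with boundary bound states has appeared before.

Section II describes the amplitudes and their strings. Section III proves the positivity criterion. The field is constructed in Sec. IV, using three results of Ref. 1 for $\eta=0$ which are stated there. Sections V and VI treat the dynamics and the scattering theory, and Sec. VII lists what remains open.

## II. REFLECTION AMPLITUDES

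### A. The class of amplitudes

A *reflection amplitude* is a function $B$ which is meromorphic in $\operatorname{Im}k>0$, has finitely many poles, is bounded outside any neighborhood of them, and has boundary values satisfying

$$B(k)B(-k)=|B(k)|^2=1\quad\text{for a.e. real }k. \tag{2.1}$$

Then $B(-\bar k)=\overline{B(k)}$, so $\beta(u)\equiv B(iu)$ is real for $u>0$.

This class is forced by Eq. (1.4). With elastic reflection and finitely many one-particle bound states, the two-point function has the form

$$\int_{\mathbb R}\frac{dk}{2\pi}e^{-ik^2t}\big[e^{ik(x-y)}+B(k)e^{ik(x+y)}\big]+\sum_a\rho_a\,e^{i\kappa_a^2t-\kappa_a(x+y)} . \tag{2.2}$$

If this equals $\delta(x-y)$ for $t=0$ and $x,y>0$, the Fourier transform of the bounded function $B(k)-\sum_a i\rho_a/(k-i\kappa_a)$ vanishes on a half axis. That function therefore has a bounded analytic extension to $\operatorname{Im}k>0$.

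We write $\operatorname{res}_\lambda=-i\operatorname{Res}_{k=i\lambda}$ for the residue in the variable $u=-ik$, and set $r(u)=R(iu)=(u-g)/(u+g)$.

### B. Boundary strings

The first condition on $B$ is the usual one.

**(P1)** The poles of $B$ are simple and lie at points $i\kappa_a$, $\kappa_a>0$, with $\operatorname{res}_{\kappa_a}B>0$.

Let $N_a$ be the least $j\ge1$ such that $\kappa_a-jg\le0$ or $\beta(\kappa_a-jg)=0$. The $a$-th *string* consists of the *roots* $\kappa_a-jg$, $0\le j<N_a$. The root $\kappa_a-jg$ has *depth* $j+1$. The other two conditions are:

**(P2)** At each root of depth at least two, $\beta$ is finite and negative.

**(P3)** Roots $\lambda,\mu$ of different strings satisfy $|\lambda-\mu|>g$ or $\lambda+\mu\le g$.

We call $B$ *admissible* if (P1)–(P3) hold. The strings are then disjoint. Indeed, if two strings met, the smaller of their two poles would be a root of depth at least two in the other string, contrary to (P2).

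A *configuration* is a set $\nu$ of roots which meets each string in an initial segment and contains no two distinct roots with sum $g$. A root $\lambda\notin\nu$ is *addable* to $\nu$ if $\nu+\lambda\equiv\nu\cup\{\lambda\}$ is a configuration. Define

$$B^\nu(k)=B(k)\prod_{\mu\in\nu}R(k-i\mu)R(k+i\mu). \tag{2.3}$$

Since $R(k-i\mu)R(k+i\mu)=B_{g+\mu}(k)B_{g-\mu}(k)$, this is again a reflection amplitude.

*Proposition 1: Let $B$ be admissible and $\lambda$ addable to $\nu$. Then $B^\nu$ has a simple pole at $i\lambda$, and $\rho(\lambda|\nu)\equiv\operatorname{res}_\lambda B^\nu$ is positive.*

*Proof.* We have $B^\nu(iu)=\beta(u)\prod_{\mu\in\nu}q(u,\mu)$, where

$$q(u,\mu)=r(u-\mu)r(u+\mu)=\frac{(u-\mu-g)(u+\mu-g)}{(u-\mu+g)(u+\mu+g)} . \tag{2.4}$$

For $\lambda,\mu>0$, the number $q(\lambda,\mu)$ is positive if $|\lambda-\mu|>g$ or $\lambda+\mu<g$, and negative if $|\lambda-\mu|<g<\lambda+\mu$. The function $q(\cdot,\lambda+g)$ has a simple pole at $\lambda$ with negative residue.

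If $\lambda$ has depth one, $\beta$ supplies the pole and all factors $q$ are positive. Otherwise the factor with $\mu=\lambda+g$ supplies the pole, $\beta(\lambda)<0$, and the other factors are positive. ∎

Put

$$\alpha(\lambda|\nu)=(-1)^{\#\{\mu\in\nu:\ \lambda-g<\mu<\lambda\}}\sqrt{\rho(\lambda|\nu)} . \tag{2.5}$$

A *path* to $\nu$ is an ordering $\omega=(\lambda_1,\dots,\lambda_s)$ of $\nu$ in which each root is addable to the set of earlier ones. Let $\alpha_\omega=\prod_j\alpha(\lambda_j|\{\lambda_1,\dots,\lambda_{j-1}\})$. Any two paths to $\nu$ are connected by exchanges of neighboring roots of different strings, and for such an exchange

$$\alpha_{(\dots,\mu,\lambda,\dots)}=r(\lambda-\mu)\,\alpha_{(\dots,\lambda,\mu,\dots)} . \tag{2.6}$$

The squares of the two sides agree because $q(\lambda,\mu)/q(\mu,\lambda)=r(\lambda-\mu)^2$. The signs agree because $r(\lambda-\mu)<0$ exactly when $|\lambda-\mu|<g$.

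### C. Examples

Every amplitude without poles, that is, every symmetric inner function, is admissible.

The amplitude $B_\eta$ with $\eta<0$ is admissible too. Here $\beta(u)=(u+|\eta|)/(u-|\eta|)$, and there is one string, formed by the positive numbers among $\lambda_j=|\eta|-jg$. For $\nu_n=\{\lambda_0,\dots,\lambda_{n-1}\}$ the product (2.3) telescopes:

$$B^{\nu_n}=B_{\eta+ng}\,B_{\eta+(n-1)g}\,B_{g-\eta},\qquad
\rho(\lambda_j|\nu_j)=\frac{2(j+1)\lambda_j(2\lambda_j+g)}{2|\eta|-(j-1)g}. \tag{2.7}$$

Finally, let $B=B_{-\kappa_1}B_{-\kappa_2}B_\zeta$ with $g/2\le\kappa_2<\zeta<\kappa_1$. Condition (P1) always holds, but *$B$ is admissible if and only if $\kappa_1-\zeta$ is an integer multiple of $g$*. If it is, the first string ends at $\zeta+g$, which gives (P3). Condition (P2) holds because $\beta<0$ on $(0,\kappa_2)\cup(\zeta,\kappa_1)$. If it is not, the smallest root $\lambda>\kappa_2$ of the first string satisfies $\lambda-\kappa_2\le g<\lambda+\kappa_2$, and (P3) fails.

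## III. THE BOUNDARY ALGEBRA

### A. The vacuum functional

In this subsection $B$ is any reflection amplitude. The vacuum expectation values of the boundary algebra$^{1,2}$ are determined by

$$\begin{gathered}
Z(k)Z^*(p)=R(k-p)Z^*(p)Z(k)+2\pi\delta(k-p)+2\pi\delta(k+p)\,b(k),\\
b(k)Z^*(p)=R(k-p)R(k+p)Z^*(p)b(k),\qquad Z(k)\Omega=0,\qquad b(k)\Omega=B(k)\Omega .
\end{gathered}\tag{3.1}$$

We integrate $k$ over a line $\Gamma=\mathbb R+iM$, $M>0$, above all poles of $B$. This is the prescription which reproduces the canonical two-point function (2.2). Without poles it reduces to that of Ref. 1.

To make this precise, let $\mathcal T_n$ be the Fréchet space of functions $F$ holomorphic in $|\operatorname{Im}p_j|<M+g/2$ with $\sup e^{N|p|}|F(p)|<\infty$ for all $N$, and let $\mathcal T_0=\mathbb C$. The function $F$ stands for $Z^*(p_1)\cdots Z^*(p_n)\Omega$ smeared with $F$. Thus $Z^*(f)$ acts as $F\mapsto f\otimes F$. For $k\in\Gamma$, the generator $b(k)$ multiplies $F$ by $B(k)\prod_lR(k-p_l)R(k+p_l)$, and $Z(k)$ acts as

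$$\begin{aligned}
[A(k)F](p)=\sum_{j=1}^n\prod_{l<j}R(k-p_l)\Big\{&F(p_1,\dots,p_{j-1},k,p_j,\dots,p_{n-1})\\
+B(k)\prod_{l\ge j}R(k-p_l)R(k+p_l)\,&F(p_1,\dots,p_{j-1},-k,p_j,\dots,p_{n-1})\Big\}.
\end{aligned}\tag{3.2}$$

The map $A(k):\mathcal T_n\to\mathcal T_{n-1}$ is continuous, and $A(k)F$ decreases faster than any exponential along $\Gamma$.

Put $f^\dagger(k)=\overline{f(\bar k)}$, $f_s(k)=e^{-iks}f(k)$ and $A(f)=\int_\Gamma\frac{dk}{2\pi}f^\dagger(k)A(k)$. Using $R(k-p)=1-2g\int_0^\infty e^{i(k-p)s-gs}ds$, Eq. (3.2) gives

$$\begin{aligned}
A(f)(f'\otimes F)={}&\int_\Gamma\frac{dk}{2\pi}f^\dagger(k)\big[f'(k)+f'(-k)b(k)\big]F\\
&+f'\otimes A(f)F-2g\int_0^\infty ds\,e^{-gs}f'_s\otimes A(f_s)F
\end{aligned}\tag{3.3}$$

for $f,f'\in\mathcal T_1$. The last integrand is $O(e^{-gs/2})$ in $\mathcal T_n$.

The *vacuum functional* is the sesquilinear form

$$W(f_1\otimes\dots\otimes f_n,F)=A(f_n)\cdots A(f_1)F,\qquad F\in\mathcal T_n, \tag{3.4}$$

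with different $n$ orthogonal. A *Fock representation* with amplitude $B$ is a Hilbert space generated from $\Omega$ by the $Z^*(f)$, with these scalar products. It exists if and only if $W$ is positive semidefinite on finite sums of product functions, and it is then unique.

Iterating Eq. (3.2), we find the wave function $\psi_F(k)\equiv A(k_n)\cdots A(k_1)F$:

$$\psi_F(k)=\sum_{\pi\in S_n}\ \sum_{\epsilon\in\{\pm1\}^n}F(\epsilon_{\pi1}k_{\pi1},\dots,\epsilon_{\pi n}k_{\pi n})\prod_{\epsilon_j=-1}B(k_j)\prod_{i<j}T_{ij}, \tag{3.5}$$

$$T_{ij}=\begin{cases}R(k_i-\epsilon_jk_j)&\text{if }k_j\text{ stands to the left of }k_i\text{ in }F,\\
R(k_i-k_j)R(k_i+k_j)&\text{if it stands to the right and }\epsilon_i=-1,\\
1&\text{if it stands to the right and }\epsilon_i=1.\end{cases}\tag{3.6}$$

This is meromorphic for $0<\operatorname{Im}k_j<M+g/2$ and has boundary values at almost all real points. Comparing terms with the same arguments of $F$ gives

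$$\psi_F(\dots,k_i,k_{i+1},\dots)=R(k_i-k_{i+1})\,\psi_F(\dots,k_{i+1},k_i,\dots), \tag{3.7}$$

$$\psi_F(\dots,p)=B(p)\,\psi_F(\dots,-p)\qquad\text{for real last argument }p. \tag{3.8}$$

Grouping the terms by their leftmost argument gives

$$\begin{aligned}
\psi_{f\otimes F}(k)=\sum_j\Big[&f(k_j)\prod_{l<j}R(k_l-k_j)\\
&+f(-k_j)B(k_j)\prod_{l>j}R(k_j-k_l)\prod_{l\ne j}R(k_j+k_l)\Big]\psi_F(k_1,\dots,\widehat{k_j},\dots),
\end{aligned}\tag{3.9}$$

where the hat marks an omitted variable.

### B. Fock representations with bound states

Let $B$ be admissible. For a configuration $\nu$, let $\mathcal F_\nu^m$ consist of the $L^2$ functions on $\mathbb R^m$ which satisfy Eqs. (3.7) and (3.8) with $B^\nu$ in place of $B$. These are the spaces of Ref. 2. Restriction identifies $\mathcal F_\nu^m$ with $L^2(C_m,d^mp/(2\pi)^m)$, where $C_m=\{p_1>\dots>p_m>0\}$, and we use this norm. Set

$$\mathcal H=\bigoplus_n\mathcal H^n,\qquad\mathcal H^n=\bigoplus_{|\nu|+m=n}\mathcal F_\nu^m . \tag{3.10}$$

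Write $\Omega_\nu=1\in\mathcal F^0_\nu$ and $\Omega=\Omega_\emptyset$. All operator identities below are understood on vectors with finitely many nonzero components. Define

$$[a(f)\Psi]_\nu(p)=\int_{\mathbb R}\frac{dk}{2\pi}\overline{f(k)}\,\Psi_\nu(k,p),\qquad
[c_\lambda\Psi]_\nu(p)=\alpha(\lambda|\nu)\prod_lR(i\lambda-p_l)\,\Psi_{\nu+\lambda}(p). \tag{3.11}$$

The second expression is zero unless $\lambda$ is addable to $\nu$. It has the required symmetry by Eq. (2.3).

Both operators are bounded on each $\mathcal H^n$, the first by a multiple of the $L^2$ norm of $f$. On $\mathcal F_\nu^m$ the adjoint $a^*(f)$ is given by Eq. (3.9) with $B^\nu$ in place of $B$, while

$$[c^*_\lambda\Psi]_{\nu+\lambda}(p)=\alpha(\lambda|\nu)\prod_lR(p_l+i\lambda)\,\Psi_\nu(p). \tag{3.12}$$

We represent the generators by

$$Z^*(f)=a^*(f)+\sum_\lambda f(-i\lambda)\,c^*_\lambda,\qquad Z(f)=a(f)+\sum_\lambda f^\dagger(i\lambda)\,c_\lambda , \tag{3.13}$$

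with sums over all roots.

**Theorem 1:** *A reflection amplitude $B$ has a Fock representation if and only if it is admissible. The representation is then given by Eqs. (3.10)–(3.13). More precisely, there are continuous maps $U:\mathcal T_n\to\mathcal H^n$ with $U1=\Omega$ and*

$$U(f\otimes F)=Z^*(f)UF,\qquad UA(f)F=Z(f)UF, \tag{3.14}$$

*and the images of the product functions are total.*

We need two lemmas. For a sequence $\omega=(\lambda_1,\dots,\lambda_s)$, let $\psi_{F,\omega}$ be obtained from $\psi_F$ by applying $\operatorname{res}_{\lambda_1}$ in $k_n$, then $\operatorname{res}_{\lambda_2}$ in $k_{n-1}$, and so on. We call these $s$ variables *fixed* and the other $m=n-s$ *free*.

*Lemma 1: Let $B$ be admissible and $\omega$ a path to $\nu$.*

*(a) The poles of $\psi_{F,\omega}$ are simple. They lie on the hyperplanes $k_i-k_j=-ig$ with $i<j$, and $k_j=i\lambda$ with $\lambda$ addable to $\nu$.*

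*(b) For $M\ge\operatorname{Im}k_1\ge\dots\ge\operatorname{Im}k_m>0$, outside fixed neighborhoods of the points $k_j=i\lambda$ with $\lambda$ a root, $e^{|k|}|\psi_{F,\omega}|$ is bounded by a continuous seminorm of $F$. The boundary value of $\psi_{F,\omega}$ lies in $\mathcal F_\nu^m$.*

*(c) The ratio $\psi_{F,\omega}/\alpha_\omega$ does not depend on the choice of the path to $\nu$.*

*Proof.* We first examine single terms of Eq. (3.5). We claim, by induction on $s$, that a term survives only if $\epsilon_j=-1$ for all fixed variables.

In such a term, let $k_i$ be free and $k_j=i\mu$ fixed. Then $T_{ij}$ equals $1$, $R(k_i+i\mu)$ or $R(k_i-i\mu)R(k_i+i\mu)$, and the last case requires $\epsilon_i=-1$. So there is no pole of the form $k_i=\text{const}$ if $\epsilon_i=1$, which proves the claim for the next step.

If $\epsilon_i=-1$, the possible poles are $i\kappa_a$ and $i(\mu-g)$, $\mu\in\nu$. These points are distinct by (P2), so the poles are simple. Two kinds are absent:

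(i) There is no pole at $i(\mu-g)$ if $\beta(\mu-g)=0$, because the term contains $B(k_i)$.

(ii) There is no pole at $i\lambda$ if $\lambda+\mu=g$ for some $\mu\in\nu$, because $T_{ij}$ contains $R(k_i+k_j)$ whenever $\epsilon_i=\epsilon_j=-1$.

The product $R(k-i\mu)R(k+i\mu)$ is bounded near the real axis, also for $\mu=g$. In the region of (b), the factors $T_{ij}$ between free variables have modulus at most one. This proves the bound in (b).

Next we prove (a) by induction. It is clear for $s=0$. Assume it for $\omega$ and append a root $\lambda$. The poles $k_{m-1}=\text{const}$ of the new function can lie only at $i(\lambda-g)$ and at $i\lambda'$ with $\lambda'$ addable to $\nu$. By (i) and (ii), those not addable to $\nu+\lambda$ are absent, except possibly $\lambda'=\lambda$.

Near $k_{m-1}=k_m=i\lambda$, for generic values of the other variables,

$$\psi_{F,\omega}=\frac{\phi(k_{m-1},k_m)}{(k_{m-1}-i\lambda)(k_m-i\lambda)}$$

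with $\phi$ holomorphic. Eq. (3.7) and $R(0)=-1$ imply $\phi(i\lambda,i\lambda)=0$, so this pole is absent as well. Eq. (3.7) carries the conclusion to the other free variables.

For the symmetry in (b), move a real argument $p$ to the last place by Eq. (3.7), apply Eq. (3.8), and move it back. This gives

$$\psi_F(\dots,p,k')=B(p)\prod_lR(p-k'_l)R(p+k'_l)\,\psi_F(\dots,-p,k').$$

Taking the residues in $k'$ turns the prefactor into $B^\nu(p)$.

Finally, let $\lambda,\mu$ be neighbors in a path and belong to different strings. Since $|\lambda-\mu|\ne g$, the two residues commute. By Eq. (3.7), $\psi_{F,(\dots,\mu,\lambda,\dots)}=r(\lambda-\mu)\,\psi_{F,(\dots,\lambda,\mu,\dots)}$. Comparison with Eq. (2.6) proves (c). ∎

*Lemma 2: Finitely many Taylor coefficients of $f\in\mathcal T_1$, at finitely many points of the lower half of its strip, can be prescribed while $\|f\|_{L^2(\mathbb R)}$ is made arbitrarily small.*

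*Proof.* Take $f(k)=P_L(k)e^{ikL-k^2}$, where $P_L$ is the appropriate Hermite interpolation polynomial. Its degree is bounded. Its coefficients tend to zero as $L\to\infty$, because all derivatives of $e^{-ikL}$ do so at the given points. ∎

*Proof of sufficiency in Theorem 1.* Define $[UF]_\nu$ as the boundary value of $\psi_{F,\omega}/\alpha_\omega$. By Lemma 1, $U$ is well defined and continuous.

The wave function of $A(f)F$ is $\int_\Gamma\frac{dk}{2\pi}f^\dagger(k)\psi_F(k,\cdot)$. Take its residues along $\omega$, let the free variables $p$ be real, and lower $\Gamma$ to $\mathbb R$. By Lemma 1 and Eq. (3.7), the result is

$$\int_{\mathbb R}\frac{dk}{2\pi}\overline{f(k)}\,\psi_{F,\omega}(k,p)+\sum_{\lambda\ \text{addable}}f^\dagger(i\lambda)\prod_lR(i\lambda-p_l)\,\psi_{F,(\omega,\lambda)}(p).$$

Division by $\alpha_\omega$ gives the second identity in (3.14).

For the first identity, take the residues of Eq. (3.9) along $\omega$. The terms in which $k_j$ is free add up to $\alpha_\omega[a^*(f)UF]_\nu$, since the fixed variables turn $B$ into $B^\nu$.

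Suppose instead that $k_j$ is the variable fixed at $i\lambda$. Let $\nu'$ and $\nu''$ be the sets of roots before and after $\lambda$ in $\omega$, and let $\omega'$ be $\omega$ with $\lambda$ deleted. The first term in the bracket of Eq. (3.9) has no pole at $k_j=i\lambda$. The second contributes

$$f(-i\lambda)\,\rho(\lambda|\nu')\prod_{\mu\in\nu''}r(\lambda+\mu)\prod_lR(p_l+i\lambda)\;\psi_{F,\omega'}(p). \tag{3.15}$$

If $\lambda-g\in\nu$, the sequence $\omega'$ reaches $\lambda-g$ when it is not addable, and (3.15) vanishes by Lemma 1(a). Otherwise $\omega'$ is a path to $\nu-\lambda\equiv\nu\setminus\{\lambda\}$. Eqs. (2.6) and (2.3) give

$$\alpha_{\omega'}\,\alpha(\lambda|\nu-\lambda)=\alpha_\omega\prod_{\mu\in\nu''}r(\lambda-\mu),\qquad
\rho(\lambda|\nu')\prod_{\mu\in\nu''}q(\lambda,\mu)=\alpha(\lambda|\nu-\lambda)^2 .$$

Hence (3.15) equals $\alpha_\omega f(-i\lambda)[c_\lambda^*UF]_\nu$. This proves Eq. (3.14), and with it $W(G,F)=\langle UG,UF\rangle$ for product functions $G$.

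Since $\mathcal T_1$ is dense in $L^2(\mathbb R)$, Lemma 2 shows that the closed span of the images of product functions is invariant under each $a^*(f)$ and each $c^*_\lambda$ separately. The $c^*_\lambda$ produce every $\Omega_\nu$ from $\Omega$, and the $a^*(f)$ generate $\bigoplus_m\mathcal F^m_\nu$ from $\Omega_\nu$. The span is therefore $\mathcal H$. ∎

Under $U$, the generator $b(k)$ becomes multiplication by $B^\nu(k)\prod_lR(k-p_l)R(k+p_l)$. As an operator-valued function, this is holomorphic and bounded for $\operatorname{Im}k\ge M$. Eq. (3.3) becomes

$$\begin{aligned}
Z(f)Z^*(f')={}&\int_\Gamma\frac{dk}{2\pi}f^\dagger(k)\big[f'(k)+f'(-k)b(k)\big]\\
&+Z^*(f')Z(f)-2g\int_0^\infty ds\,e^{-gs}Z^*(f'_s)Z(f_s).
\end{aligned}\tag{3.16}$$

### C. Necessity of the conditions

*Proof of necessity in Theorem 1.* Assign rank one to (P1). The rank of (P2) at a root is the depth of that root, and the rank of (P3) for a pair is the sum of the two depths.

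A configuration with at most $n$ roots involves only conditions of rank at most $n$. Moreover, for $F\in\mathcal T_n$, Lemma 1 locates poles only for paths of length at most $n-1$. Thus the construction of $\mathcal H^0,\dots,\mathcal H^n$, with Eq. (3.14) between these spaces and the totality statement, uses only conditions of rank at most $n$. These conditions also make the roots of depth at most $n$ distinct.

Suppose that $W$ is positive, and let $n$ be the least rank of a violated condition. Let $G\in\mathcal T_{n-1}$ be a sum of products. By Eq. (3.3), $W(f\otimes G,f\otimes G)$ is the expectation in $UG$ of the right side of Eq. (3.16) with $f'=f$. This right side is a bounded operator on $\mathcal H^{n-1}$ and involves no higher sector. By density, its expectation in $\Omega_\nu$ is nonnegative whenever $|\nu|=n-1$.

If $f$ vanishes at $-i\mu$ for all $\mu\in\nu$, then $Z(f_s)\Omega_\nu=0$ for all $s$. For such $f$ we conclude that

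$$\int_{\mathbb R}\frac{dk}{2\pi}\overline{f(k)}\big[f(k)+B^\nu(k)f(-k)\big]-i\sum_{k_0}\operatorname{Res}_{k_0}f^\dagger(k)f(-k)B^\nu(k)\ge0, \tag{3.17}$$

where $k_0$ runs over the poles of $B^\nu$. By Lemma 2, the residue term alone is a positive semidefinite form in the Taylor coefficients of $f$ at the points $-k_0$, $k_0\notin i\nu$. The coefficients at $-i\nu$ are set to zero.

A null vector of such a form is orthogonal to all vectors. If a pole $k_0$ were not imaginary, Taylor data concentrated at $-k_0$ would be null, but not all of them would be orthogonal to the data at $\bar k_0$. If a pole $i\lambda$ had order $d\ge2$, the datum $(k+i\lambda)^{d-1}$ at $-i\lambda$ would be null, but not orthogonal to the datum $1$. A simple pole contributes $|f(-i\lambda)|^2\operatorname{res}_\lambda B^\nu$. Therefore:

$(*)$ *For $|\nu|=n-1$, every pole of $B^\nu$ outside $i\nu$ is imaginary and simple, with $\operatorname{res}B^\nu>0$.*

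If $n=1$, this is (P1), a contradiction.

Suppose (P2) fails at a root $\lambda$ of depth $n$. Let $\nu$ consist of the earlier roots of its string. By definition of the string, $\beta$ does not vanish at $\lambda$, so it has a pole or is positive there. By the signs found in Proposition 1, $B^\nu$ has a multiple pole or a negative residue at $i\lambda$. This contradicts $(*)$.

Suppose finally that (P3) fails for roots $\lambda,\mu$ whose depths add up to $n$. They are distinct, so we may assume $0<\mu-\lambda\le g<\lambda+\mu$. Let $\nu_1$ consist of the roots before $\lambda$ in its string, and $\nu_2$ of $\mu$ and the roots before it. All these roots, except possibly $\mu$, exceed $g$. Hence $\nu=\nu_1\cup\nu_2$ is a configuration with $n-1$ elements, and $\lambda\notin\nu$.

The function $B^{\nu_1}$ has a simple pole with positive residue at $i\lambda$. The roots before $\mu$ contribute positive factors (2.4). The remaining factor $q(u,\mu)$ is negative or has a pole at $u=\lambda$. This again contradicts $(*)$. ∎

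## IV. QUANTIZATION

From now on $B$ is admissible.

### A. Separation of bulk and boundary

For $h\in L^2(\mathbb R_+)$, let $\hat h(k)=\int h(x)e^{-ikx}dx$ and define $z(h)=Z(\hat h)$ by Eq. (3.13). Thus $z(h)=\int\overline{h(x)}\,z(x)\,dx$, where

$$z(x)=\int_{\mathbb R}\frac{dk}{2\pi}\,a(k)e^{ikx}+\sum_\lambda c_\lambda e^{-\lambda x}. \tag{4.1}$$

By Eq. (3.11) and Plancherel's theorem, $\Psi\mapsto z(\cdot)\Psi$ is bounded from $\mathcal H^n$ to $L^2(\mathbb R_+;\mathcal H^{n-1})$.

The next relation does not contain $B$. This is what allows the field to be constructed for all amplitudes at once.

*Proposition 2: For $h,h'\in L^2(\mathbb R_+)$, with $h_s(x)=h(x-s)$,*

$$z(h)z^*(h')=(h,h')+z^*(h')z(h)-2g\int_0^\infty ds\,e^{-gs}z^*(h'_s)z(h_s). \tag{4.2}$$

*Proof.* By continuity we may take $h,h'\in C_0^\infty(\mathbb R_+)$. Insert $e^{-\varepsilon k^2}\hat h$ and $e^{-\varepsilon k^2}\hat h'$ in Eq. (3.16) and let $\varepsilon\downarrow0$. The operators converge in norm on each $\mathcal H^n$, uniformly in $s\ge0$. The function $\hat h^\dagger(k)\hat h'(-k)b(k)$ is holomorphic and rapidly decreasing in $\operatorname{Im}k\ge M$, so its integral over $\Gamma$ vanishes. ∎

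Define the *boundary space* $\mathcal K=\bigoplus_n\mathcal K^n$, where $\mathcal K^n\subset\mathcal H^n$ is the common kernel of all $z(h)$. Objects belonging to the Neumann amplitude $B=1$ will carry the subscript $N$.

*Proposition 3: There is a unitary identification $\mathcal H=\mathcal H_N\otimes\mathcal K$ under which $z(h)=z_N(h)\otimes1$.*

*Proof.* For $\chi\in\mathcal K$, send $z_N^*(h_1)\cdots z_N^*(h_m)\Omega_N\otimes\chi$ to $z^*(h_1)\cdots z^*(h_m)\chi$. Eq. (4.2) computes the scalar products on both sides by the same recursion, so this map is isometric. Its domain is dense by (N1) below. The space $\mathcal H^n$ is the orthogonal sum of $\mathcal K^n$ and the closed span of the $z^*(h)\mathcal H^{n-1}$. By induction on $n$, the range is dense too. ∎

### B. The quantum field

For $h,h'\in C_0^\infty(\mathbb R_+)$, write $h\succ h'$ if the support of $h$ lies strictly to the right of that of $h'$. A vector $z^*(h_1)\cdots z^*(h_m)\chi$ with $h_1\succ\dots\succ h_m$ and $\chi\in\mathcal K$ is called *ordered*.

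We use the following results of Ref. 1 for $\eta=0$ (Lemma 1, Proposition 3 and Theorems 1–4 there), which extend those of Davies.$^{4}$

**(N1)** $\mathcal H_N$ is the Bose Fock space over $L^2(\mathbb R_+)$ of a canonical field $\Phi_N$ with vacuum $\Omega_N$. For $h_1\succ\dots\succ h_m$,
$$\Phi_N^*(h_1)\cdots\Phi_N^*(h_m)\Omega_N=z_N^*(h_1)\cdots z_N^*(h_m)\Omega_N .$$

**(N2)** $\Phi_N(h)$ commutes with $z_N(h')$ if $h'\succ h$.

**(N3)** Between ordered vectors, $\Phi_N$ is given by the quantum Rosales series.

In that series, write each denominator as $(p-q-i0)^{-1}=i\int_0^\infty e^{-i(p-q)s}ds$. Omitting the subscript $N$, it takes the form

$$\begin{gathered}
\langle\Psi',\Phi(x)\Psi\rangle=\sum_{l\ge0}g^l\int_{\mathbb R_+^{2l}}d\sigma\,d\tau\,\big\langle z(y_l)\cdots z(y_1)\Psi',\,z(w_l)\cdots z(w_0)\Psi\big\rangle,\\
y_j=x+\sigma_j+\tau_j,\qquad w_j=x+\tau_j+\sigma_{j+1},\qquad\tau_0=\sigma_{l+1}=0 .
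\end{gathered}\tag{4.3}$$

The sum is finite on each $\mathcal H^n$.

For a general admissible $B$, define the Hamiltonian and the field by

$$[H\Psi]_\nu(p)=\Big(\sum_lp_l^2-\sum_{\lambda\in\nu}\lambda^2\Big)\Psi_\nu(p), \tag{4.4}$$

$$\Phi(h)=\Phi_N(h)\otimes1,\qquad\Phi(t,h)=e^{iHt}\Phi(h)e^{-iHt}. \tag{4.5}$$

The eigenvectors of $H$ are spanned by the $\Omega_\nu$, and the rest of its spectrum is absolutely continuous.

**Theorem 2:** *The field (4.5) satisfies Eq. (1.4). The vectors $\Phi^*(t_1,h_1)\cdots\Phi^*(t_n,h_n)\Omega$ are total in $\mathcal H^n$.*

*Proof.* The first statement follows from (N1). For the second it suffices, by induction, to show that a vector $\chi\in\mathcal H^n$, $n\ge1$, annihilated by all $\Phi(t,h)$ is zero.

Such a vector satisfies $e^{-iHt}\chi\in\mathcal K$ for all $t$. For $\xi\in\mathcal H^{n-1}$, put $\phi(k)=\langle\xi,a(k)\chi\rangle$, an $L^2$ function. Then

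$$0=\langle\xi,e^{iHt}z(h)e^{-iHt}\chi\rangle=\int_{\mathbb R}\frac{dk}{2\pi}\overline{\hat h(k)}\,e^{-ik^2t}\phi(k)+\sum_\lambda\overline{\hat h(-i\lambda)}\,e^{i\lambda^2t}\langle\xi,c_\lambda\chi\rangle .$$

The right side is the Fourier transform of a finite measure, whose atoms and density must vanish. Thus $c_\lambda\chi=0$ and $\overline{\hat h(k)}\phi(k)+\overline{\hat h(-k)}\phi(-k)=0$ almost everywhere. Using both $h$ and a translate of $h$ gives $\phi=0$. So $\chi$ is annihilated by all $Z(f)$, and $\chi=0$ by Theorem 1. ∎

### C. The Rosales series

Let $\mathcal D$ be the linear span of the spaces $U\mathcal T_n$. It is dense and invariant under $e^{iHt}$, which multiplies $F$ by $\exp(it\sum p_j^2)$. On $\mathcal D$, the field $z(t,x)=e^{iHt}z(x)e^{-iHt}$ is given by

$$z(t,x)UF=U\int_\Gamma\frac{dk}{2\pi}e^{ikx-ik^2t}A(k)F. \tag{4.6}$$

Hence $z(t,x)$ preserves $\mathcal D$ and solves the free Schrödinger equation. For $\Psi\in\mathcal D$, the vector $z(t,y_l)\cdots z(t,y_1)\Psi$ is smooth in $t$ and $y_j\ge0$. It is $O(e^{-M\sum y_j})$ together with all its derivatives, locally uniformly in $t$. These bounds hold already for the underlying test functions.

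Let $Q$ be the projection onto $\mathcal K$. By (N1), a vector $\Psi$ corresponds to symmetric $\mathcal K$-valued functions $\Psi^{[m]}$ with

$$\Psi^{[m]}(x_1,\dots,x_m)=Q\,z(x_m)\cdots z(x_1)\Psi\ \text{ on }C_m,\qquad\|\Psi\|^2=\sum_m\int_{C_m}\|\Psi^{[m]}\|^2dx. \tag{4.7}$$

The operator $\Phi(x)$ sets one argument equal to $x$. For $\Psi\in\mathcal D$ these functions are Lipschitz and piecewise smooth, and they decay exponentially together with their gradients. Consequently $\Phi(x)\Psi$ is norm $C^1$ and $\Phi(x')\Phi(x)\Psi$ is norm continuous for $x,x'\ge0$.

Call a vector $\Psi$ *regular on* $[x_0,\infty)$ if each $z(y_l)\cdots z(y_1)\Psi$ agrees on $(x_0,\infty)^l$ with a function which is continuous on the closure and $O(e^{-M\sum y_j})$. Vectors of $\mathcal D$ are regular on $[0,\infty)$. By (N2), for $\Psi\in\mathcal D$,

$$z(y_l)\cdots z(y_1)\Phi(x)\Psi=\Phi(x)z(y_l)\cdots z(y_1)\Psi,\qquad y_j>x. \tag{4.8}$$

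Thus $\Phi(x)\Psi$ is regular on $[x,\infty)$. At $y_j=x$ we understand the left side as a limit from above.

*Proposition 4: If $\Psi'$ and $\Psi$ are regular on $[x_0,\infty)$, Eq. (4.3) holds in the sense of distributions on $x>x_0$, with $z$ given by Eq. (4.1). Its right side is continuous on $x\ge x_0$.*

*Proof.* Continuity follows from dominated convergence. Smear Eq. (4.3) with $h\in C_0^\infty((x_0,\infty))$. By (N3) and Proposition 3, it then holds for ordered vectors. The map $(x,\sigma,\tau)\mapsto(y,w)$ is linear and invertible, with $x=\sum w_j-\sum y_j$, so we may integrate over $(y,w)$.

Let $X=\int x\,\Phi^*(x)\Phi(x)dx$, and let $E_L$ be its spectral projection for $(-\infty,L]$. Multiplying all test functions by $e^{i\theta x}$ preserves Eq. (4.2). This operation is therefore implemented by a unitary operator fixing $\mathcal K$, which on ordered vectors equals $e^{i\theta X}$. It follows that

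$$z(y_l)\cdots z(y_1)E_L=E_{L-\sum y_j}\,z(y_l)\cdots z(y_1). \tag{4.9}$$

If $\Psi'$ lies in the range of $E_L$, the integrand vanishes unless $\sum y_j\le L$. All variables then range over a bounded set. By the $L^2$ bound following Eq. (4.1), both sides of the smeared identity are norm continuous in $\Psi'$ and $\Psi$ at fixed particle number. Ordered vectors are total in $\mathcal H$, and those in the range of $E_L$ are total in that range. So the identity holds for $E_L\Psi'$ and $\Psi$, with arbitrary finite particle vectors $\Psi',\Psi$.

For regular vectors, let $L\to\infty$, using Eq. (4.9) and dominated convergence. ∎

The field is thus the Rosales series built from the free solution (4.1), which now contains the bound state operators $c_\lambda$.

## V. TIME EVOLUTION

### A. The quantum equation of motion

**Theorem 3:** *For $\Psi',\Psi\in\mathcal D$, the matrix element $\langle\Psi',\Phi(t,x)\Psi\rangle$ is smooth in $t\in\mathbb R$ and $x\ge0$, tends to zero as $x\to\infty$, and satisfies*

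$$(i\partial_t+\partial_x^2)\langle\Psi',\Phi(t,x)\Psi\rangle=2g\,\langle\Phi(t,x)\Psi',\,\Phi(t,x)\Phi(t,x)\Psi\rangle. \tag{5.1}$$

The cubic term is the ordinary product $\Phi^*\Phi\Phi$; no ordering convention for the generators is needed.

*Proof.* Smoothness and decay follow from Proposition 4 and Eq. (4.6). Since $\mathcal D$ is invariant, it suffices to prove Eq. (5.1) at $t=0$.

Let $G_l$ be the integrand in Eq. (4.3), and set $Y_j=\partial_{y_j}$, $W_j=\partial_{w_j}$. On $G_l$, the operator $i\partial_t+\partial_x^2$ acts as

$$\sum Y_j^2-\sum W_j^2+\Big(\sum Y_j+\sum W_j\Big)^2=2\sum_{1\le i\le j\le l}(Y_i+W_{i-1})(Y_j+W_j)=2\sum_{i\le j}\partial_{\sigma_i}\partial_{\tau_j}.$$

Integrating over $\sigma_i$ and $\tau_j$, we find that the left side of Eq. (5.1) is

$$2\sum_{l\ge1}g^l\sum_{i\le j}\int G_l\big|_{\sigma_i=\tau_j=0}\,, \tag{5.2}$$

with the integral over the remaining variables.

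In the chain $w_0,y_1,w_1,\dots,y_l,w_l$, each pair of neighbors shares one integration variable. Setting $\sigma_i=\tau_j=0$ cuts it into three independent pieces:

$$(w_0,\dots,w_{i-1}),\qquad(y_i,\dots,y_j),\qquad(w_j,\dots,w_l).$$

The first and third are chains of the series (4.3), of orders $i-1$ and $l-j$. The second is a chain of order $j-i$ with the roles of $y$ and $w$ exchanged. The three orders add up to $l-1$. After extracting the factor $2g$, we may therefore sum over them separately.

Summing the third piece produces $\Phi(x)$ acting on $z(w_{j-1})\cdots z(w_0)\Psi\in\mathcal D$. By Eq. (4.8), it can be moved next to $\Psi$.

The second piece then stands between

$$\xi'=z(y_{i-1})\cdots z(y_1)\Psi'\in\mathcal D\quad\text{and}\quad\xi=z(w_{i-1})\cdots z(w_0)\Phi(x)\Psi ,$$

and $\xi$ is regular on $[x,\infty)$. By Proposition 4 and continuity at the endpoint, its sum is $\overline{\langle\xi,\Phi(x)\xi'\rangle}=\langle\Phi(x)\xi',\xi\rangle$. Eq. (4.8) moves this $\Phi(x)$ next to $\Psi'$.

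The first piece is now the series (4.3) between $\Phi(x)\Psi'$ and $\Phi(x)\Psi$, both regular on $[x,\infty)$. Its sum is $\langle\Phi(x)\Psi',\Phi(x)\Phi(x)\Psi\rangle$. ∎

### B. Boundary conditions

By Proposition 3, the field at a fixed time is irreducible exactly when $\mathcal K=\mathbb C\Omega$.

**Theorem 4:** *One has $\mathcal K=\mathbb C\Omega$ if and only if $B=B_\eta$ for some $\eta\in\mathbb R$, or $B=-1$. For $B=B_\eta$ and $\Psi\in\mathcal D$,*

$$\lim_{x\downarrow0}\|(\partial_x-\eta)\Phi(t,x)\Psi\|=0. \tag{5.3}$$

*In this case $H$ acts on $\mathcal H^n$ as $-\Delta+2g\sum_{i<j}\delta(x_i-x_j)$ on symmetric functions on $\mathbb R_+^n$, with the boundary condition (1.2). For $B=-1$ the same holds with the Dirichlet condition.*

*Proof.* Let $B=B_\eta$ and $\Psi=UF$ with $F\in\mathcal T_n$. On $C_n$, the component $\Psi^{[n]}$ is the scalar function

$$\varphi(x)=\int_{\Gamma^n}\frac{d^nk}{(2\pi)^n}e^{ik\cdot x}\psi_F(k).$$

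By Eq. (3.7), $(k_i-k_{i+1}+ig)\psi_F$ is antisymmetric in $k_i,k_{i+1}$. With the other variables on $\Gamma$, the function $(k_n+i\eta)\psi_F$ is odd and holomorphic in $|\operatorname{Im}k_n|\le M$, so its integral over $\Gamma$ vanishes. Hence

$$(\partial_i-\partial_{i+1}-g)\varphi\big|_{x_i=x_{i+1}}=0,\qquad(\partial_n-\eta)\varphi\big|_{x_n=0}=0. \tag{5.4}$$

Under $e^{-iHt}$, the function $\varphi$ evolves by the free Schrödinger equation. By Eq. (5.4) and Green's formula, $\int_{C_n}|\varphi|^2$ is constant in time. This integral is the squared norm of the projection of $\Psi$ onto $\mathcal H_N\otimes\Omega$. That subspace is therefore invariant under time evolution, and hence under all $\Phi^*(t,h)$. By Theorem 2 it equals $\mathcal H$.

Thus $\Psi^{[n]}$ is the only component of $\Psi$. Eq. (5.3) follows from the second relation in (5.4) by dominated convergence. The dense invariant domain $U\mathcal T_n$ is a core for $H$. On it, $H$ agrees with the self-adjoint Laplacian on $C_n$ with the conditions (5.4), which is the stated operator. For $B=-1$, $\psi_F$ itself is odd in $k_n$, and the argument is the same.

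Conversely, suppose $\mathcal K^1=0$. Then $h\mapsto z^*(h)\Omega$ identifies $L^2(\mathbb R_+)$ with $\mathcal H^1$. There $H$ is a self-adjoint extension of $-\partial_x^2$ on $C_0^\infty(\mathbb R_+)$, so it has a mixed or Dirichlet boundary condition. The $\mathcal F^1_\emptyset$ component of $z^*(h)\Omega$ is

$$\int_0^\infty h(x)\big[e^{-ipx}+B(p)e^{ipx}\big]dx ,$$

and $H$ multiplies it by $p^2$. Integration by parts, with $h$ smooth, of bounded support and in the domain of $H$, shows that the bracket satisfies the same boundary condition for almost all $p$. This means $B=B_\eta$ or $B=-1$. ∎

Theorems 1–4 solve the boundary value problem (1.1), (1.2) for $\eta<0$. Combining them with Eq. (2.7) gives the complete spectrum.

*Corollary 1: Let $g>0$, $\eta<0$ and $\lambda_j=|\eta|-jg$. For $n\ge1$, the $n$-particle Hamiltonian has exactly one bound state if $(n-1)g<|\eta|$, and none otherwise. Its energy is $-\sum_{j<n}\lambda_j^2$, and its normalized wave function on $C_n$ is*

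$$\prod_{j=0}^{n-1}\left[\frac{2(j+1)\lambda_j(2\lambda_j+g)}{2|\eta|-(j-1)g}\right]^{1/2}e^{-\lambda_jx_{n-j}} .$$

*The remaining spectrum is absolutely continuous, with one channel $\mathcal F^{\,n-s}_{\nu_s}$ for each $0\le s<n$ such that $(s-1)g<|\eta|$.*

## VI. SCATTERING THEORY

We follow the Haag–Ruelle construction of Ref. 1, now above an arbitrary boundary state. Let $f_1\succ\dots\succ f_m$ be momentum wave packets in $C_0^\infty(\mathbb R_+)$. Put $f^\pm(k)=f(\pm k)$ and

$$h_j^t(x)=\int_{\mathbb R}\frac{dk}{2\pi}e^{ikx-ik^2t}\big[f_j(k)+f_j(-k)\big],\qquad x>0.$$

**Theorem 5:** *For every admissible $B$ and every configuration $\nu$, one has the norm limits*

$$\lim_{t\to\pm\infty}\Phi^*(t,h_1^t)\cdots\Phi^*(t,h_m^t)\,\Omega_\nu=a^*(f_1^\pm)\cdots a^*(f_m^\pm)\,\Omega_\nu . \tag{6.1}$$

*For either sign, these vectors, with $m\ge0$ and all $\nu$, are total in $\mathcal H$. The unitary operator $S$ which maps each out-state to the corresponding in-state preserves $\nu$ and $m$. On $\mathcal F^m_\nu=L^2(C_m)$ it is multiplication by*

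$$\prod_jB^\nu(p_j)\prod_{i<j}R(p_i-p_j)R(p_i+p_j). \tag{6.2}$$

*Proof.* Choose disjoint compact intervals $I_j\subset\mathbb R_+$ containing the supports of the $f_j$ in their interiors. By nonstationary phase there are $v_j^t\in C_0^\infty(\mathbb R_+)$, supported in $2|t|I_j$, such that

$$\|h_j^t-v_j^t\|\to0,\qquad\|\hat v_j^t-e^{-ik^2t}f_j^\pm\|\to0\qquad(t\to\pm\infty).$$

Since the supports move to infinity, also $\hat v_j^t(-i\lambda)\to0$ for every root $\lambda$.

Let $\xi$ be a finite sum of ordered vectors. For large $|t|$, all $v_j^t$ lie to the right of the test functions in $\xi$. Then (N1) gives

$$\Phi^*(v_1^t)\cdots\Phi^*(v_m^t)\,\xi=z^*(v_1^t)\cdots z^*(v_m^t)\,\xi .$$

Such $\xi$ approximate $\Omega_\nu$, and all these operators are bounded uniformly in $t$ on each $\mathcal H^n$. Using Eq. (3.13), we obtain

$$\Phi^*(h_1^t)\cdots\Phi^*(h_m^t)\Omega_\nu-a^*(e^{-ik^2t}f_1^\pm)\cdots a^*(e^{-ik^2t}f_m^\pm)\Omega_\nu\to0 .$$

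Applying $e^{i(H-E_\nu)t}$, where $H\Omega_\nu=E_\nu\Omega_\nu$, proves Eq. (6.1).

The right side of Eq. (6.1) is the function (3.5), with $B^\nu$ in place of $B$ and $F=f_1^\pm\otimes\dots\otimes f_m^\pm$. On $C_m$, only the identity permutation with all $\epsilon_j=\pm1$ contributes. For the upper sign the result is $\prod_jf_j(p_j)$. For the lower sign it is this product times the unimodular factor (6.2). Such products are total in $L^2(C_m)$, which proves the remaining statements. ∎

Eq. (6.2) is Cherednik's factorized amplitude,$^{18}$ with the bootstrap amplitude $B^\nu$ at the wall. By totality, the configurations of Sec. II account for all scattering channels.

## VII. OUTLOOK AND CONCLUSIONS

For $g>0$, the conditions (P1)–(P3) decide which reflection amplitudes with finitely many poles have a Fock representation. Each of these amplitudes belongs to a canonical, asymptotically complete solution of the NLS equation. This includes the mixed boundary condition for all real $\eta$, confirming the expectation of Ref. 1 for $\eta<0$. The conditions (P2) and (P3) are invisible in the one-particle theory, and the last example of Sec. II shows that they can restrict a boundary parameter to a discrete set.

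Three questions are not treated here. For $g<0$, the factor $R$ has a pole in the upper half plane, and Lemma 1 must be enlarged to include moving bound states. Amplitudes with infinitely many poles require control of infinite sums in Eq. (4.1). Finally, for rational $B$ we expect $\mathcal K$ to quantize boundary variables of the kind found in Refs. 15 and 16, but we have not established this classical limit.

## REFERENCES

1. M. Gattobigio, A. Liguori and M. Mintchev, J. Math. Phys. **40**, 2949 (1999), hep-th/9811188.
2. A. Liguori, M. Mintchev and L. Zhao, Commun. Math. Phys. **194**, 569 (1998).
3. R. R. Rosales, Stud. Appl. Math. **59**, 117 (1978).
4. D. B. Creamer, H. B. Thacker and D. Wilkinson, Phys. Rev. D **21**, 1523 (1980); B. Davies, J. Phys. A **14**, 2631 (1981).
5. M. Mintchev, E. Ragoucy and P. Sorba, hep-th/0104079; V. Caudrelier, M. Mintchev and E. Ragoucy, math-ph/0404047.
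6. G. J. Heckman and E. M. Opdam, Ann. of Math. **145**, 139 (1997).
7. A. Borodin, A. Bufetov and I. Corwin, *Directed random polymers via nested contour integrals*, arXiv:1511.07324.
8. J. De Nardis, A. Krajenbrink, P. Le Doussal and T. Thiery, J. Stat. Mech. (2020) 043207, arXiv:1911.06133.
9. I. G. Macdonald, *Spherical Functions on a Group of p-adic Type* (Ramanujan Institute, Madras, 1971).
10. E. M. Opdam, J. Inst. Math. Jussieu **3**, 531 (2004).
11. J. V. Stokman, Trans. Amer. Math. Soc. **352**, 1527 (2000).
12. S. Ghoshal and A. Zamolodchikov, Int. J. Mod. Phys. A **9**, 3841 (1994).
13. S. Skorik and H. Saleur, J. Phys. A **28**, 6605 (1995).
14. R. Longo and E. Witten, Commun. Math. Phys. **303**, 213 (2011).
15. C. Zambon, *The classical nonlinear Schrödinger model with a new integrable boundary*, arXiv:1405.0967.
16. V. Caudrelier, N. Crampé, E. Ragoucy and C. Zhang, *Nonlinear Schrödinger equation on the half-line without a conserved number of solitons*, arXiv:2206.13978.
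17. J. F. van Diejen, *On-shell Bethe Ansatz scalar products in open quantum particle models and hyperoctahedral Hall–Littlewood polynomials*, arXiv:2612.35938.
18. I. V. Cherednik, Theor. Math. Phys. **61**, 977 (1984).
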